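\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Open Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\ep}{\varepsilon}

\title{Coexistence of rock--paper--scissors on random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the three species of the nearest-neighbor rock--paper--scissors process coexist on sparse random graphs and Galton--Watson trees, for arbitrary invasion rates and without stirring. First, on an Erd\H{o}s--R\'enyi graph with $n$ vertices and large constant mean degree, all three species survive for time $e^{cn}$. Second, the same holds on every supercritical configuration model whose degree law has finite mean and no exponential moment. Third, on the corresponding infinite trees, every vertex changes color forever and there is a stationary distribution with coexistence. These results confirm the prediction of Masuda and Konno that dispersed degrees stabilize cyclic competition. The proofs adapt the forced infections that Lam and Nguyen introduced for the SIRS epidemic.
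\end{abstract}

\section{Introduction}

The rock--paper--scissors (RPS) process describes three competing species, none of which is the strongest. Given a graph $G=(V,E)$ and rates $r_0,r_1,r_2>0$, it is the Markov chain on $\{0,1,2\}^V$ with the following rules. We call the species \emph{colors} and add them modulo $3$.
\begin{itemize}
\item A vertex of color $j$ invades each neighbor of color $j+1$ at rate $r_j$, and that neighbor takes color $j$.
\item Invasions along different edges are independent.
\item Nothing else happens: there is no mutation, death or movement.
\end{itemize}
Throughout, the initial colors are independent and uniform.

This process is the standard model of non-transitive competition \cite{T88,DL98}, which has been observed in bacterial communities \cite{KRFB}. It has a large physics literature, surveyed in \cite{DMPT}. Simulations show that spatial structure can keep all three species alive, but proving coexistence for cyclic systems is a long-standing problem; see Durrett's Wald lectures \cite{D09}. The process is not attractive, and its mean-field equation has neutral cycles rather than a stable equilibrium.

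The rigorous results we know of for the model as defined concern special graphs. On $\Z$ with equal rates, every site changes color infinitely often \cite{BG89}, but the process clusters \cite{FL18}. Czyzowicz, G\k{a}sieniec, Kosowski, Kranakis, Spirakis and Uzna\'nski \cite{CGK} proved that absorption takes polynomial time on the complete graph and is exponentially slow on an isolated star. Their star theorem is the closest earlier result to ours.

Much more is known for epidemics on networks. The contact process survives exponentially long at every infection rate when the degree law has no exponential moment \cite{BNNS}; see also \cite{CD09,MMVY,HD20}. Lam and Nguyen \cite{LN} recently proved exponential survival for the SIRS epidemic, which is not monotone. They retain only the \emph{forced infections}, those that succeed whatever the state of the target, and run them on expanders and stars inside the network.

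For RPS on networks there are only predictions. Simulations on random regular graphs show global oscillations that, for larger degrees, grow until a species is lost \cite{SSI}. Masuda and Konno \cite{MK} predicted, from mean-field analysis and simulations, that dispersed degrees restore stable coexistence. To our knowledge, long coexistence has not been proved for any sparse random graph. The next three subsections give such results. Let $\tau(G)$ be the first time at which no connected component of $G$ contains all three colors.

\subsection{Exponential coexistence in sparse Erd\H{o}s--R\'enyi graphs}
When $d$ is large, $G(n,d/n)$ is nearly regular, and one might expect it to behave like a complete or random regular graph. Its few vertices of very low degree turn out to be enough for coexistence.

\begin{theorem}\label{thm:ER}
For all $r_0,r_1,r_2>0$ there is $d_0$, depending only on $\max r_j/\min r_j$, with the following property. For every $d\ge d_0$ there is $c>0$ such that $\tau(G(n,d/n))\ge e^{cn}$ w.h.p.
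\end{theorem}

\subsection{Coexistence at all rates in heavy-tailed networks}
With heavy tails, nothing needs to be large. The models $\mathcal G_{conf}(n,\mu)$ and $\mathcal G(n,\mu)$ are recalled in Section \ref{sec:graphs}.

\begin{theorem}\label{thm:CM}
Suppose that $D\sim\mu$ satisfies
\[
\E D<\infty,\qquad \E D(D-2)>0,\qquad \E e^{sD}=\infty\quad\text{for all }s>0.
\]
For all $r_0,r_1,r_2>0$ there is $c>0$ such that $\tau(G_n)\ge e^{cn}$ w.h.p.\ for $G_n\sim\mathcal G_{conf}(n,\mu)$. If $\E D^2<\infty$, this also holds for $G_n\sim\mathcal G(n,\mu)$.
\end{theorem}

The tail condition is the one that appears for the contact process in \cite{HD20,BNNS}. It covers power laws with any exponent above $2$, as well as log-normal and stretched exponential laws. The minimum degree may be arbitrary.

\subsection{Local coexistence on infinite trees}
We say that the process \emph{coexists locally} on an infinite graph if
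\begin{enumerate}
\item almost surely, every vertex takes every color at arbitrarily large times, and
\item there is a stationary distribution under which almost surely each color occupies infinitely many vertices.
\end{enumerate}

\begin{theorem}\label{thm:GW}
Let $\nu$ be an offspring law with mean in $(1,\infty)$ and no exponential moment. For all $r_0,r_1,r_2>0$, the process coexists locally on almost every infinite Galton--Watson tree with offspring law $\nu$.
\end{theorem}

The proof also gives periodic examples of bounded degree, including one-dimensional ones.

\begin{corollary}\label{cor:lattice}
For all $r_0,r_1,r_2>0$, the process coexists locally on the following graphs:
\begin{enumerate}
\item[(a)] $\Z^k$ with sufficiently many leaves attached to each site, for any $k\ge1$;
\item[(b)] $\Z^k$ with each edge subdivided once, for $k$ sufficiently large.
\end{enumerate}
\end{corollary}

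All our arguments use unequal degrees. They do not settle the problem on $\Z^2$ itself, and we do not prove matching upper bounds on $\tau$. They also leave the following question.

\begin{question}
Does Theorem \ref{thm:ER} hold for every $d>1$?
\end{question}

\subsection{Organization}
Section \ref{sec:prelim} contains preliminaries, and Section \ref{sec:forced} introduces forced invasions. Theorems \ref{thm:ER}, \ref{thm:CM} and \ref{thm:GW} are proved in Sections \ref{sec:ER}, \ref{sec:CM} and \ref{sec:GW}.

\subsection{High-level proof sketch and our contribution}
The key observation in \cite{LN} is that an infection arrow arriving just after a deimmunization mark always leaves its target infected. RPS has no spontaneous transitions, so no mark can reset a vertex. Instead, one invasion attempt can serve as the reset for the next: an attempt by color $j+1$ followed by an attempt by color $j$ always leaves the target with color $j$. These \emph{forced invasions} carry any color to any nearby vertex, whatever the rest of the graph does. As in \cite{LN}, we combine them with an expanding core or with stars. The new difficulty is that a reservoir must hold three species that destroy each other.

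For Theorem \ref{thm:ER}, the reservoir is an expanding core together with leaves attached to it. A color stored in the leaves decays at a rate independent of $d$. When the core is filled by its prey, it grows there at a rate of order $d$. This is a version of the storage effect in ecology \cite{CW81}. The leaves are refilled by forced invasions if all three colors are common in the core, and by the oscillations of the core otherwise.

For Theorems \ref{thm:CM} and \ref{thm:GW}, we show that a star of degree $K$ keeps all three colors for time $e^{cK}$, even when its neighbors are themselves under attack. A neighbor can pass from the prey of a color to its predator only by taking that color first. So the predator of a rare color runs out, and the rare color recovers. We measure recovery by a sum of logarithms, the average Lyapunov function of permanence theory \cite{HS98}. Forced invasions then pass the colors from star to star.

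\subsection{Notation}
\begin{itemize}
\item We rescale time so that $\min r_j=1$, and put $R=\max r_j$. All constants may depend on $R$.
\item The abbreviation w.h.p.\ means with probability tending to one, over both the graph and the process.
\item $e(S,S')$ is the number of edges between disjoint vertex sets $S$ and $S'$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Random graphs}\label{sec:graphs}
In $G(n,d/n)$, each pair of vertices is joined independently with probability $d/n$. For $\mathcal G_{conf}(n,\mu)$, draw $n$ independent degrees from $\mu$, conditioned on an even sum, and match the half-edges uniformly. The graph $\mathcal G(n,\mu)$ is a uniform simple graph with these degrees. If $\E D^2<\infty$, a property that holds w.h.p.\ in the first model also holds w.h.p.\ in the second \cite{J09}. So it suffices to prove Theorem \ref{thm:CM} for $\mathcal G_{conf}(n,\mu)$.

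\subsection{Graphical representation}
For each oriented edge $(u,v)$ and each color $j$, take an independent Poisson process of rate $r_j$. Its points are \emph{$j$-arrows} from $u$ into $v$. A $j$-arrow gives $v$ color $j$ if $u$ has color $j$ and $v$ has color $j+1$. Otherwise it does nothing.

On every graph we consider, tracing arrows backwards from a space-time point almost surely reaches finitely many vertices. On a Galton--Watson tree, this follows by comparison with a continuous-time branching process of finite mean. The process is therefore well defined and Feller.

\subsection{Probabilistic tools}
Let $X$ be a process with jumps $\pm1$. Its \emph{drift} is the rate of upward jumps minus the rate of downward jumps. Its \emph{martingale part} is $X_t-X_0$ minus the integral of the drift.

\begin{lemma}\label{lm:conc}
For $\Lambda,T,\zeta>0$ there is $c>0$ with the following property. Suppose that $X^1,\dots,X^k$ never jump simultaneously and that each jumps at total rate at most $\Lambda K$. Then the probability that all $k$ martingale parts leave $[-\zeta K,\zeta K]$ by time $T$ is at most $(2e^{-cK})^k$.
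\end{lemma}

\begin{proof}
If $M$ is one of the martingale parts and $|\theta|\le1$, then $\exp(\theta M_t-\theta^2\Lambda Kt)$ is a supermartingale. Stop each of these when its $M$ leaves the interval. Their product is a supermartingale, since they have no common jumps. Take $|\theta|=\min\{1,\zeta/(2\Lambda T)\}$, apply Markov's inequality, and sum over the $2^k$ choices of signs.
\end{proof}

We use this lemma together with compactness. Consider a sequence of trajectories with $K\to\infty$ whose martingale parts are uniformly $o(K)$. By the Arzel\`a--Ascoli theorem, $X/K$ converges uniformly along a subsequence to a Lipschitz function, provided its initial values are bounded. Bounds on the drift become differential inequalities for this \emph{fluid limit}.

The next lemma is the usual contour argument \cite{D84}. Let $2\le N\le\infty$. Consider the sites $(i,m)$ with $1\le i\le N$, $m\ge0$ and $i+m$ even, with an edge from $(i,m)$ to each site $(i\pm1,m+1)$. Each site is open or closed.

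\begin{lemma}\label{lm:contour}
There are $\delta_0,C_0>0$ with the following property. Suppose that every finite set $S$ of sites is entirely closed with probability at most $\delta_0^{|S|}$. Then for $j\le N$ and $m\ge 0$, the probability that no oriented open path joins level $0$ to $\{(i,m):i\le j\}$ is at most $C_0(e^{-j}+(m+1)e^{-N})$.
\end{lemma}

\begin{proof}
We may assume that $N<\infty$ and $j\ge4$. Let $W$ be the set of sites reached from level $0$ by oriented paths that are open except possibly at their last site. On the event in question, $W$ misses $\{(i,m+1):i<j\}$. A self-avoiding dual path then separates the two sets. It starts on the left side of the strip, keeps $W$ on its right, and ends on the right side of the strip or on level $m+1$ to the right of the target.

Let $L$ be its length. At least $L/2$ of its steps go to the right, and each of these crosses an edge whose tail is in $W$ and whose head is not. Such a tail is closed, so the path determines at least $L/4$ closed sites. A path ending on the right side has $L\ge N-3$ and at most $m+2$ possible starting points. A path ending on top has $L\ge j-3$ and at most $L+1$ possible starting points. Sum the bound $4^L\delta_0^{L/4}$ over these possibilities.
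\end{proof}

\section{Forced invasions}\label{sec:forced}

\begin{lemma}[Forced invasion]\label{lm:forced}
Suppose that $v$ receives a $(j+1)$-arrow from a vertex of color $j+1$, and that the next arrow into $v$ is a $j$-arrow from a vertex of color $j$. Then $v$ has color $j$ after the second arrow, whatever its color was before the first.
\end{lemma}

\begin{proof}
After the first arrow, $v$ does not have color $j+2$. After the second, it does not have color $j+1$ either.
\end{proof}

\begin{definition}
A \emph{word} is a finite sequence of arrows, each specified by an oriented edge and a color. Let $U$ be a set containing both ends of all these arrows. The word is \emph{executed} on $U$ in a time interval if the arrows into $U$ during that interval are exactly those of the word, in the given order.
\end{definition}

When a word is executed, the colors in $U$ evolve independently of those outside $U$. A word of length $k$ is executed in an interval of length $t$ with probability at least
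\begin{equation}\label{eq:word}
\frac{t^k}{k!}\exp\Big(-3Rt\sum_{v\in U}\deg v\Big).
\end{equation}
Executions on disjoint sets are independent.

Call a vertex \emph{loaded} if it has three neighbors of colors $0,1,2$. We fix three such neighbors and call them its \emph{memory}.

\begin{lemma}\label{lm:path}
Let $v_0$ be loaded, and let $v_0,\dots,v_k$ be a self-avoiding path that avoids its memory. For each color $j$ there is a word of length at most $2^{k+2}-2$ that gives $v_k$ color $j$, whatever the colors on the path. Its arrows go from the path or the memory into the path.
\end{lemma}

\begin{proof}
For $k=0$, apply Lemma \ref{lm:forced} with two arrows from the memory. For $k\ge1$, give $v_{k-1}$ color $j+1$ by induction and send a $(j+1)$-arrow from it to $v_k$. Then give $v_{k-1}$ color $j$ and send a $j$-arrow.
\end{proof}

Where degrees are not too small, it is enough to have the three colors somewhere nearby.

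\begin{lemma}\label{lm:steer}
Let $H$ be a simple subgraph of minimum degree at least $8$. Suppose that the ball of radius $k$ around $p$ in $H$ contains all three colors, and let $v\notin H$ be a neighbor of $p$. For each color $j$ there is a word on $H\cup\{v\}$, of length bounded in terms of $k$, that gives $v$ color $j$.
\end{lemma}

\begin{proof}
Take a shortest walk in the ball that shows all three colors. It has length at most $4k$. By minimality, its interior has a single color $b$ and its ends have colors $b-1$ and $b+1$. Let color $b-1$ advance along it until we have a path $x,u,y$ with colors $b-1,b,b+1$. Choose two neighbors $y',y''\notin\{x,u\}$ of $y$ in $H$.

Suppose that one of them, say $y'$, has color $b$. Choose a neighbor $w\notin\{x,y,y'\}$ of $u$ in $H$. Let $x$ invade $u$, and then let $y$ invade $u$, sending an arrow of the current color of $u$ to $w$ after each invasion. By Lemma \ref{lm:forced}, $w$ now has color $b+1$. Finally let $y'$ invade $y$. Then $u$ is loaded by $x,y,w$.

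If neither has color $b$, arrows from $y$ give both of them color $b+1$. Let $u$ invade $y$, then $y$ invade $y''$, and then $x$ invade $u$. Now $y$ is loaded by $u,y'',y'$.

It remains to move the load. Let $z$ be loaded and let $z'$ be a neighbor of $z$ in $H$. If $z'$ is in the memory of $z$, use Lemma \ref{lm:path} to copy its color to a fourth neighbor, which replaces it. Choose three neighbors of $z'$ outside $z$ and its memory, and color them $0,1,2$ by Lemma \ref{lm:path}. This loads $z'$. After at most $k+1$ such moves $p$ is loaded, and Lemma \ref{lm:path} colors $v$.
\end{proof}

\section{Long coexistence for sparse random graphs}\label{sec:ER}

In this section we prove Theorem \ref{thm:ER}. Put $\gamma=1/(2048R^2)$ and $\alpha=\gamma/20$, and let $d$ be large in terms of $R$.

\subsection{A core with leaves}
The core is found by a standard peeling procedure, as in \cite{AK97}.

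\begin{lemma}\label{lm:core}
There is $\kappa=\kappa(d)>0$ such that w.h.p.\ $G(n,d/n)$ has a vertex set $\C$ with $|\C|\ge n/2$ and the following properties.
\begin{enumerate}
\item[(G1)] Every vertex set $S$ with $|S|\le\alpha n$ spans at most $\gamma d|S|/4$ edges.
\item[(G2)] Every vertex of $\C$ has degree at most $2d$, at least $d/2$ neighbors in $\C$, and at most $2\gamma d$ neighbors outside $\C$.
\item[(G3)] For $S\subseteq\C$, we have $e(S,\C\setminus S)\ge\frac d8\min\{|S|,|\C\setminus S|\}$.
\item[(G4)] There are $\lceil\kappa n\rceil$ leaves, called \emph{seeds}, attached to distinct vertices of $\C$, called their \emph{parents}.
\end{enumerate}
\end{lemma}

\begin{proof}
The probability that (G1) fails is at most
\[
\sum_{1\le s\le\alpha n}\Big(\frac{en}{s}\Big)^s\Big(\frac{2es}{\gamma n}\Big)^{\gamma ds/4}=o(1).
\]
Given a set $X_0$, form its \emph{closure} by repeatedly adding a vertex with more than $\gamma d/2$ neighbors in the current set. If (G1) holds and $|X_0|\le\alpha n/2$, the closure has at most $2|X_0|$ vertices. Indeed, the first $|X_0|$ additions would otherwise produce a set violating (G1).

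Put $\rho=e^{-d}/(8d)$. Set aside a set $Y$ of $\lfloor\rho n\rfloor$ vertices, and let $G'$ be the graph on the others. Let $X$ be the closure in $G'$ of the vertices whose degree in $G'$ lies outside $[0.9d,1.1d]$. Let $X'$ be the closure in $G'$ of the vertices with at least two neighbors in $Y$. W.h.p.\ $|X|\le\alpha n$ and $|X'|\le2(\rho d)^2n$. The set $\C=V\setminus(Y\cup X\cup X')$ then satisfies (G2).

Condition on $G'$, which determines $X$. By Chebyshev's inequality, w.h.p.\ at least $\rho de^{-d}n/2$ vertices of $Y$ are leaves whose neighbor lies in $G'\setminus X$ and has no other neighbor in $Y$. At most $2(\rho d)^2n=\rho de^{-d}n/4$ of these neighbors lie in $X'$. This gives (G4) with $\kappa=\rho de^{-d}/4$.

If one of $S$ and $\C\setminus S$ has at most $\alpha n$ vertices, (G3) follows from (G1) and (G2). Otherwise we use a Chernoff bound and a union bound: w.h.p.\ all disjoint sets $S,S'$ of size at least $\alpha n$ satisfy $e(S,S')\ge d|S||S'|/(2n)$.
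\end{proof}

\subsection{Useful lemmas}
Fix such a graph. Let $x_j$ and $a_j$ be the numbers of core vertices and of seeds with color $j$, divided by $n$. Put $\bar x=|\C|/n$. We first show that forced invasions refill the seeds when all colors are common in the core.

\begin{lemma}\label{lm:seeding}
For every $\delta>0$ there are $\ep_0,c>0$ such that the following holds for large $n$. If $\min_jx_j\ge\delta$ at time $0$, then $\min_ja_j\ge\ep_0$ at time $1$ with probability at least $1-e^{-cn}$.
\end{lemma}

\begin{proof}
Put $\delta_1=\min\{\delta,\kappa,\alpha\}/4$. We choose words with disjoint vertex sets, one after another. Suppose that the set $U$ of core vertices used so far has size at most $\delta_1n/64$. Let $U'$ be its closure in the graph induced on $\C$, and put $H=\C\setminus U'$. Then $|U'|\le\delta_1n/32$, and $H$ has minimum degree at least $8$.

Let $S\subseteq H$ be such that both $S$ and $\C\setminus S$ have at least $\delta_1n$ vertices. By (G2) and (G3), at least $d\delta_1n/8-2d|U'|\ge d\delta_1n/16$ edges join $S$ to $H\setminus S$. They reach at least $\delta_1n/32$ vertices. Hence, with $k=\lceil32/\delta_1\rceil$, the $k$-neighborhood in $H$ of each color class misses fewer than $\delta_1n$ vertices of $\C$. Some parent lies in all three neighborhoods. Lemma \ref{lm:steer} gives a word of bounded length that assigns any desired color to its seed.

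We obtain linearly many words with disjoint vertex sets, and use a third of them for each color. By \eqref{eq:word}, they are executed in $[0,1]$ independently, each with probability bounded below. A Chernoff bound completes the proof.
\end{proof}

We next bound the drifts, which we denote by $\dot x_j$ and $\dot a_j$. A seed changes color at rate at most $R$, and at most $(\bar x-x_j)n$ parents have a color other than $j$. Thus
\begin{equation}\label{eq:F1}
|\dot x_j|\le2Rd,\qquad \dot a_j\ge\big(a_{j+1}-(\bar x-x_j)\big)^+-Ra_j.
\end{equation}
Let $ne_j$ be the number of core edges joining colors $j$ and $j+1$. Then $\dot x_j\le2Rdx_{j+1}-e_{j-1}$ and $e_j\le2dx_{j+1}$. Since (G3) bounds $e_{j-1}+e_j$ from below,
\begin{equation}\label{eq:F2}
\dot x_j\le-\frac d8\min\{x_j,\bar x-x_j\}+4Rd\,x_{j+1}.
\end{equation}
Suppose now that $w=x_j+x_{j-1}<\alpha$. By (G1) and (G2), we have $e_{j-1}\le\gamma dw/4$ and $e_j\ge dx_j/2-\gamma dw/2$. At least $(a_j-w)n$ seeds of color $j$ have a parent of color $j+1$. So $\dot x_j\ge e_j+a_j-w-R(e_{j-1}+2\gamma dx_j)$, which gives
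\begin{equation}\label{eq:F3}
\dot x_j\ge\frac d2x_j+a_j-4R\gamma d\,(x_j+x_{j-1})\qquad\text{whenever }x_j+x_{j-1}<\alpha.
\end{equation}
Every fluid limit satisfies \eqref{eq:F1}--\eqref{eq:F3} almost everywhere, with $\sum_jx_j=\bar x\in[1/2,1]$ and $\sum_ja_j=\kappa$.

\begin{lemma}\label{lm:cycle}
There are $\delta,\ep_1>0$ such that the following holds for all large $T$. Suppose that a fluid limit on $[0,T]$ satisfies $\min_ja_j(0)\ge e^{-4RT}$, and that $\min_jx_j\le\delta$ throughout $[0,T-1]$. Then $\min_ja_j(T)\ge\ep_1e^{-RT}$.
\end{lemma}

\begin{proof}
Let $\delta$ be small in terms of $d$ and $\kappa$, and put $\delta_*=64R\delta$. Say that a color \emph{dominates} when the other two have core densities at most $\delta_*$. By \eqref{eq:F1}, all $a_j$ are at least $e^{-5RT}$ on $[0,T]$.

\emph{Step 1: a sea of one color is invaded.} While $x_j+x_{j-1}<\alpha$, consider $y=x_j-x_{j-1}/(32R)$. We have $4R\gamma=1/(512R)$, so \eqref{eq:F2} and \eqref{eq:F3} give
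\[
\dot y\ge\frac d4x_j+\frac{d}{512R}x_{j-1}+a_j\ge\frac d{16}|y|+e^{-5RT}.
\]
As $|y|\le1$, this situation cannot last longer than $T_1=\frac{32}{d}\log(1+de^{5RT})$.

\emph{Step 2: the colors dominate in turn.} Suppose that $x_{k+1}(t)\le\delta_*$, and let $s\ge t$ be the first time that $x_k\le\delta_*$. If $x_{k+1}>\delta_*$ at a time before $s$, then $x_{k-1}\le\delta$, and \eqref{eq:F2} gives $\dot x_{k+1}<0$. Hence $x_{k+1}\le\delta_*$ up to time $s$, and $k-1$ dominates at time $s$.

If $\bar x-x_k\ge2\delta_*$ at a time before $s$, then $x_{k-1}\ge\delta_*$, and so $x_{k+1}\le\delta$. Now \eqref{eq:F2} gives
\[
\dot x_k\le-\frac d{16}\min\{x_k,\bar x-x_k\}.
\]
Thus $s$ comes at most $T_2=\frac{32}d\log(1/\delta_*)$ after the first such time. By Step 1, $s\le t+T_1+T_2$.

Some $x_{k+1}$ is at most $\delta$ at time $0$. Repeating the argument gives times $s_1<s_2<s_3<s_4\le4(T_1+T_2)$ at which successively decreasing colors dominate. For $d\ge1000R$ we have $4T_1\le0.64\,T+O(1)$, so $s_4\le T-2$ when $T$ is large.

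\emph{Step 3: a dominant color enters the seeds.} Suppose that $\bar x-x_j(t)\le2\delta_*$ and $A=a_{j+1}(t)\ge16\delta_*$. Put $h=A/(16Rd)$. On $[t,t+h]$, \eqref{eq:F1} gives $\bar x-x_j\le A/4$ and $a_{j+1}\ge3A/4$. Therefore
\begin{equation}\label{eq:convert}
a_j(t+h)\ge A^2/(64Rd).
\end{equation}

Let $j$ dominate at $s_m$, where $m\le3$. Let $t'\ge s_m$ be the first time that $\bar x-x_j=2\delta_*$. By Step 2 and \eqref{eq:F1}, we have $1/(8Rd)\le s_{m+1}-t'\le T_2$. One color has seed density at least $\kappa/3$ at time $t'$. If it is not $j-1$, then, directly or by \eqref{eq:convert}, $a_j\ge\kappa^2/(576Rd)$ at some time in $[t',s_{m+1}]$. In that case
\[
a_j(s_{m+1})\ge\frac{\kappa^2}{576Rd}\,\delta_*^{32R/d}\ge16\delta_*
\]
for small $\delta$, and we can apply \eqref{eq:convert} to color $j-1$ at time $s_{m+1}$. In either case $a_{j-1}$ reaches $\ep_1=(16\delta_*)^2/(64Rd)$ by time $T$. The three values of $m$ cover all colors, and $a_{j-1}$ decays at rate at most $R$.
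\end{proof}

\subsection{Proof of Theorem \ref{thm:ER}}
Take $\delta$ and $\ep_1$ from Lemma \ref{lm:cycle}, and then $\ep_0$ from Lemma \ref{lm:seeding}. Choose $T$ so large that $\ep=e^{-4RT}$ satisfies
\[
2\ep\le\min\{\ep_0e^{-3RT},\ \ep_1e^{-RT},\ \kappa/2\}.
\]
We claim that, from any configuration with $\min_ja_j\ge\ep$, the same inequality holds at time $T$ with probability at least $1-e^{-cn}$.

Let $\sigma$ be the first time that $\min_jx_j\ge\delta$. If $\sigma\le T-1$, apply Lemma \ref{lm:seeding} at time $\sigma$. Each seed then receives no further arrow before time $T$ with probability at least $e^{-3RT}$, independently of the others. A Chernoff bound proves the claim in this case.

Next, there is $\zeta>0$ such that, for large $n$, the inequality at time $T$ holds whenever $\sigma>T-1$ and the martingale parts of all $nx_j$ and $na_j$ stay within $\zeta n$. Otherwise a sequence of counterexamples would have a fluid limit contradicting Lemma \ref{lm:cycle}. Lemma \ref{lm:conc} now proves the claim.

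Initially $\min_ja_j\ge\kappa/4\ge\ep$ w.h.p. Applying the claim $\lceil e^{cn/2}\rceil$ times shows that w.h.p.\ the seeds contain all three colors at time $T\lceil e^{cn/2}\rceil$. By (G3), the seeds lie in one component, and a color lost from a component never returns. \qed

\section{Long coexistence for heavy-tailed sparse graphs}\label{sec:CM}

In this section we prove Theorem \ref{thm:CM}. Fix integers $1\le\Delta_0\le\Delta$, and put
\[
\Gamma=R\Delta_0,\qquad \eta=\frac1{2880R\Gamma^2},\qquad T=\frac{10}{\eta}.
\]
It is important that $\eta$ does not depend on $\Delta$. The intervals $[mT,(m+1)T]$ are called \emph{windows}.

\subsection{Dynamics on an embedded star}

\begin{definition}
A \emph{hub} is a vertex $u$ of degree $K$, together with sets $L(u)\subseteq M(u)$ of its neighbors, such that
\begin{itemize}
\item $|L(u)|\ge K/2$ and the vertices of $L(u)$ have degree at most $\Delta_0$;
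\item $|M(u)|\ge(1-\eta)K$ and the vertices of $M(u)$ have degree at most $\Delta$.
\end{itemize}
Its \emph{star} is $\{u\}\cup M(u)$.
\end{definition}

Let $Ka_j$ and $Kb_j$ count the vertices of color $j$ in $L(u)$ and $M(u)$. Let $Z_j$ count the times that $u$ leaves color $j$, and let $h_j$ be the indicator that $u$ has color $j$. The rate of $Z_j$ lies between $Kh_jb_{j-1}$ and $RKh_j(b_{j-1}+\eta)$. Since $u$ runs through the colors cyclically, the three counts $Z_j$ differ by at most one.

In a fluid limit, the three functions $Z_j/K$ therefore have a common derivative $z$. Along a further subsequence, the $h_j$ converge weakly in $L^2$ to nonnegative functions with sum $1$. We have $a_j\le b_j$, $\sum_ja_j\ge1/2$ and $\sum_jb_j\le1$, and almost everywhere
\begin{gather}
h_jb_{j-1}\le z\le Rh_j(b_{j-1}+\eta),\label{eq:S1}\\
\dot a_j\ge h_ja_{j+1}-\Gamma a_j,\qquad \dot b_j\le R\Delta b_{j+1}-h_{j-1}b_j.\label{eq:S2}
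\end{gather}
These inequalities hold whatever the rest of the graph does. Put $\Phi=\sum_j\log a_j$.

\begin{lemma}\label{lm:starfluid}
There is $\varphi_0>0$ such that every fluid limit with $-\infty<\Phi(0)\le-\varphi_0$ satisfies $\Phi(T)\ge\Phi(0)+1$.
\end{lemma}

\begin{proof}
Suppose there is a sequence of fluid limits with $\Phi(0)\to-\infty$ and $\Phi(T)<\Phi(0)+1$. We pass to subsequences freely, and all integrals are over $[0,T]$. Put $g=\sum_jh_ja_{j+1}/a_j$.

By \eqref{eq:S2}, each $\log a_j+\Gamma t$ is nondecreasing, and $\dot\Phi\ge g-3\Gamma$. The three functions $\log a_j+\Gamma t$ increase in total by at most $1+3\Gamma T\le4\Gamma T$. It follows that $\int g\le4\Gamma T$, and that each $a_j$ varies by a factor of at most $e^{4\Gamma T}$ on $[0,T]$.

We have $\min_ja_j(0)\to0$ and $\max_ja_j(0)\ge1/6$. So for some $j$, the ratio $a_j/a_{j+1}$ tends to zero uniformly. Then $\int h_j\to0$, and $\int z\to0$ by \eqref{eq:S1}. Hence there is a set $F$ of measure at least $T/3$ on which $g\le8\Gamma$ and $z=o(1)$ uniformly.

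Fix a time in $F$, and choose $k$ with $h_k\ge1/3$. By \eqref{eq:S1}, $a_{k-1}\le b_{k-1}\le3z=o(1)$. The bound on $g$ gives $a_{k+1}\le24\Gamma a_k$, so $a_k\ge1/(60\Gamma)$. It then also gives $h_{k-1}\le480\Gamma^2a_{k-1}$. Using \eqref{eq:S1} twice, we get
\[
\frac{a_{k-1}}3\le z\le Rh_{k-1}(b_{k+1}+\eta)\le480R\Gamma^2a_{k-1}(b_{k+1}+\eta).
\]
By the choice of $\eta$, this means that $b_{k+1}\ge\eta$.

Since the $a_j$ vary by bounded factors, $a_{k-1}=o(1)$ and $a_k$ is bounded below throughout $[0,T]$. In particular, $k$ is the same for all times in $F$. Now \eqref{eq:S1} gives $\int h_{k+1}=o(1)$, and $\int g\le4\Gamma T$ gives $\int h_{k-1}=o(1)$. Therefore
\[
\int b_{k-1}\le\int z+\int(1-h_k)=o(1).
\]
Integrating the bound on $\dot b_{k+1}$ in \eqref{eq:S2} yields
\[
-1\le R\Delta\int b_{k-1}-\int_Fh_kb_{k+1}\le o(1)-\frac{\eta T}9=o(1)-\frac{10}9,
\]
a contradiction.
\end{proof}

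Call a window \emph{$\zeta$-regular} for a hub if the martingale parts of the nine processes $Ka_j,Kb_j,Z_j$, started at the beginning of the window, stay within $\zeta K$. Disjoint stars never change simultaneously. So Lemma \ref{lm:conc} and the Markov property give $c(\zeta)>0$ such that, for large $K$ and hubs with disjoint stars,
\begin{equation}\label{eq:irregular}
\text{any $k$ given (hub, window) pairs are all irregular with probability at most }e^{-c(\zeta)Kk}.
\end{equation}
This remains true conditionally on the past before these windows. Put $\varphi_1=\varphi_0+3\Gamma T+1$.

\begin{lemma}\label{lm:star}
For each $\varphi$ there is $\zeta(\varphi)>0$ such that the following holds for large $K$. Suppose that $\Phi\ge-\varphi$ at the start of a $\zeta(\varphi)$-regular window. Then $L(u)$ contains all three colors throughout the window, and
\[
\Phi(\mathrm{end})\ge\min\{\Phi(\mathrm{start})+\tfrac12,\ -\varphi_1\}.
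\]
\end{lemma}

\begin{proof}
In a fluid limit with $\Phi(0)\ge-\varphi$, we have $a_j(t)\ge e^{-\varphi-\Gamma T}$ on $[0,T]$. By Lemma \ref{lm:starfluid} and the bound $\dot\Phi\ge-3\Gamma$, we also have $\Phi(T)\ge\min\{\Phi(0)+1,\ 1-\varphi_1\}$. A sequence of counterexamples with $\zeta\to0$ and $K\to\infty$ would have a fluid limit violating one of these bounds.
\end{proof}

Put $\varphi_*=\max\{\varphi_1,3\log12\}$, $\zeta_*=\zeta(\varphi_*)$ and $c_*=c(\zeta_*)$. Call a hub \emph{charged} if $\Phi\ge-\varphi_*$. A charged hub is still charged after a $\zeta_*$-regular window. At time $0$, a hub is charged with probability tending to one as $K\to\infty$.

\subsection{Chains of stars}
Hubs will be at distance up to $\ep K$ from each other, so we can afford only a constant factor in probability per step between them. To achieve this, we store the three colors at small relay vertices along the way.

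\begin{definition}
A \emph{chain} with parameters $(K,\ell,s)$ is a finite or one-sided infinite self-avoiding path, some of whose vertices are \emph{stations}, with the following properties.
\begin{itemize}
\item Each station $u$ is either a hub or a \emph{relay}. A relay comes with a set $M(u)$ of three neighbors of degree at most $\Delta$.
\item The sets $M(u)$ are disjoint from each other and from the path.
\item Every vertex of the path that is not a hub has degree at most $\Delta$.
\item Consecutive stations are at most $\ell$ steps apart, and there are exactly $s$ relays between consecutive hubs.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:chain}
Given $\Delta_0,\Delta,\ell$, there are $\ep>0$ and $K_0$ with the following property. Suppose that a graph contains a chain with $K\ge K_0$, $s\le\ep K$ and $N$ hubs, where $2\le N\le\infty$. Then for all $t\ge0$ and $j\le N$, with probability at least
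\[
1-C_0\big(e^{-j}+(t+1)e^{-N}\big),
\]
one of the first $j$ hubs $u$ has all three colors in $L(u)$ at time $t$.
\end{proposition}

\begin{proof}
\emph{Step 1: forced transmission.} Let $u$ be a charged hub and $u'$ an adjacent hub of the chain, in either direction. Then $u$ is loaded with memory in $L(u)$. Fix a small $\sigma>0$. We move the load towards $u'$ by one station per window.

By Lemma \ref{lm:path}, a word of bounded length gives the three colors to $M(v)$ for the next relay $v$. If the current station is a relay, we require this word to be executed during the window. By \eqref{eq:word}, this has probability at least some $p>0$ that does not depend on $K$ or $\sigma$. If the current station is $u$, we require the word to be executed in the first $\sigma$ units of time, and no arrow to enter $M(v)$ for the rest of the window. This has probability at least $p(\sigma)e^{-3R\sigma K}$, where $p(\sigma)>0$ does not depend on $K$.

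Now suppose the next station is $u'$. Split the first $8\sigma$ units of the window into eight equal slots. In the odd slots, require the execution of words that give $u'$ the colors $0,2,1,0$ in turn. In the even slots, require that no arrow enters any vertex of these words. At most two hubs are involved, so after decreasing $p(\sigma)$ this has probability at least $p(\sigma)e^{-48R\sigma K}$.

For each $j$, the hub $u'$ then holds color $j+1$ during one even slot and color $j$ during the next. A vertex of $L(u')$ may receive the two corresponding arrows from $u'$, and no other arrow in the window. This has probability at least $\sigma^2e^{-3\Gamma T}$, independently for different vertices and independently of the words. By Lemma \ref{lm:forced}, such a vertex ends the window with color $j$. So, for large $K$ and with further probability at least $1/2$, the hub $u'$ ends the window with $\Phi\ge-\varphi$, for some $\varphi=\varphi(\sigma)\ge\varphi_*$.

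The whole event takes $s+1$ windows. Given the initial memory, it depends only on arrows into the part of the chain from $u$ to $u'$ and into its sets $M(\cdot)$. Its probability is at least $\frac12p(\sigma)^2e^{-51R\sigma K}p^{\ep K}$. Neither $c_*$ nor $p$ depends on $\sigma$ or $\ep$. We may therefore choose $\sigma$ and $\ep\le1/2$ so that this probability is at least $2e^{-c_*K/4}$ for large $K$.

\emph{Step 2: one period.} A \emph{period} consists of $K$ consecutive windows. Say that transmission from $u$ to $u'$ \emph{fails} in a period if $u$ is charged at its start and $u'$ is not charged at its end. Suppose that the event of Step 1 occurs and that the remaining $K-s-1\ge2\varphi$ windows are $\zeta(\varphi)$-regular for $u'$. Then transmission does not fail, by Lemma \ref{lm:star}.

Consider $k$ pairs $(u,u')$ that use disjoint parts of the chain. Given the past, their events from Step 1 are independent. Condition on these events and apply \eqref{eq:irregular} to the remaining windows, noting that $Ke^{-c(\zeta(\varphi))K}\le1/2$ for large $K$. We find that all $k$ transmissions fail with conditional probability at most
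\begin{equation}\label{eq:fail}
\big(1-e^{-c_*K/4}\big)^k.
\end{equation}

\emph{Step 3: percolation.} A \emph{block} consists of $B=\lceil e^{c_*K/2}\rceil$ consecutive periods. Number the blocks from $0$. Declare the site $(i,m)$ closed if one of the following holds.
\begin{enumerate}
\item[(a)] Some window of block $m$ is not $\zeta_*$-regular for hub $i-1$, $i$ or $i+1$.
\item[(b)] Transmission from hub $i$ to one of its adjacent hubs fails in every period of block $m$.
\item[(c)] $m=0$, and hub $i$ is not charged at time $0$.
\end{enumerate}
Suppose that $(i,m)$ is open and that hub $i$ is charged at the start of block $m$. By Lemma \ref{lm:star}, it has all three colors in its set $L$ throughout the block, and its adjacent hubs are charged at the end of the block.

Take $k$ sites such that any two on the same level are at distance at least $4$. By \eqref{eq:irregular}, all of them satisfy (a) with probability at most $(3KBe^{-c_*K})^k$. By \eqref{eq:fail}, all satisfy (b) with probability at most $(2\exp(-Be^{-c_*K/4}))^k$. The events (c) are independent. Each of the three probabilities is therefore at most $\delta_K^k$, where $\delta_K\to0$ as $K\to\infty$.

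Any finite set $S$ of sites has a subset of size at least $|S|/2$ that is separated in this way. If $S$ is closed, a third of that subset is closed for a common reason. So $S$ is closed with probability at most $3^{|S|}\delta_K^{|S|/6}$. For large $K$, Lemma \ref{lm:contour} applies to the block containing $t$ and completes the proof.
\end{proof}

\subsection{Structural lemma for heavy-tailed graphs}
Let $q$ be a law on $\{1,2,\dots\}$ with $\sum_k(k-1)q_k>1$ and no exponential moment. Consider the random tree hanging from an edge in which the degrees are independent with law $q$. We choose the parameters in the following order.
\begin{itemize}
\item Choose $\Delta_0$ with $q([1,\Delta_0])\ge3/4$. This fixes $\eta$.
\item Choose $k_0\ge5$ with $q_{k_0}>0$. Choose $\Delta\ge\max\{\Delta_0,k_0\}$ such that $q([1,\Delta])\ge1-\eta/2$ and $m_\Delta:=\sum_{k\le\Delta}(k-1)q_k>1$.
\item Choose $\ell$ with $m_\Delta^{\ell-1}q_{k_0}\,q([1,\Delta])^3\ge4$.
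\item Take $\ep$ and $K_0$ from Proposition \ref{prop:chain}. Choose a large $K\ge K_0$ with $q_K\ge e^{-\ep K}$, which is possible because $q$ has no exponential moment. Put $s=\lfloor\ep K\rfloor$.
\end{itemize}

A \emph{stretch} is a downward path of $\ell-1$ vertices of degree at most $\Delta$, followed by a vertex of degree $k_0$ whose first three children have degree at most $\Delta$. That vertex is a relay, and the stretch exits by the edge to its fourth child. A \emph{link} consists of $s$ consecutive stretches followed by a vertex of degree $K$ that is a hub, with $M(u)$ among its first $K-2$ children. The link exits by the edge to the last child. Consecutive links form a chain.

\begin{lemma}\label{lm:links}
For large $K$ as above, the expected number of links starting from a given edge is at least $4$. The subtrees beyond their exits are independent copies of the original tree. If $q_k=k\mu(k)/\E D$ with $\mu$ as in Theorem \ref{thm:CM}, then there is $c>0$ such that w.h.p.\ $\mathcal G_{conf}(n,\mu)$ contains a chain with at least $cn$ hubs.
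\end{lemma}

\begin{proof}
By the law of large numbers, a vertex of degree $K$ is a hub with probability at least $1/2$. The expected number of links is thus at least $4^sq_K/2\ge4$. All links from an edge can be found by examining a bounded number of edges, say at most $B$, none of which lies beyond an exit. This proves the first two statements.

In the configuration model we use depth-first search, as in \cite{KS13}; a related structure of stars appears in \cite{MMVY}. Keep a stack of unmatched half-edges. At each step remove the top one, or take a half-edge of an untouched vertex if the stack is empty. Search for links from it, matching half-edges only as needed. Call the step \emph{spoiled} if some matching leads to a vertex that has already been touched. If the step is not spoiled, push the exits of all links found onto the stack. If it is spoiled, push nothing, and delete from the stack the at most $B$ half-edges that have become matched.

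Run $\lfloor\zeta n\rfloor$ steps, where $\zeta>0$ is small. These touch at most $(B+1)\zeta n$ vertices. Since $\E D<\infty$, w.h.p.\ any such set of vertices carries a fraction of the half-edges that tends to zero with $\zeta$. So, given the past, each step is unspoiled and agrees with the search in the tree, except with a probability that can be made arbitrarily small. The size of the stack thus has bounded increments with conditional mean at least $1$. By Azuma's inequality, its final size is w.h.p.\ at least $\zeta n/2$.

The stack always consists of exits found along a single sequence of consecutive links, with at most $B$ exits at each level. That sequence therefore has at least $\zeta n/(2B)$ links. Their vertices are distinct, because they come from unspoiled steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CM}]
The law $q_k=k\mu(k)/\E D$ has no exponential moment, and $\E D(D-2)>0$ means that $\sum_k(k-1)q_k>1$. By Lemma \ref{lm:links}, w.h.p.\ there is a chain with $N\ge cn$ hubs. Apply Proposition \ref{prop:chain} with $j=N$ and $t=e^{N/2}$. W.h.p.\ the component of the chain still contains all three colors at time $t$.
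\end{proof}

\section{Local coexistence on infinite trees}\label{sec:GW}

\begin{lemma}\label{lm:local}
Suppose that a connected infinite graph, on which the process is well defined and Feller, contains an infinite chain as in Proposition \ref{prop:chain}. Then the process coexists locally.
\end{lemma}

\begin{proof}
At each time, one of the first $j$ hubs is loaded with probability at least $1-C_0e^{-j}$. With at least the same probability, this happens at infinitely many integer times. Letting $j\to\infty$, almost surely some hub is loaded at infinitely many integer times.

Fix a hub $u$, a vertex $v$ and a color, and take a shortest path from $u$ to $v$. It contains at most one neighbor of $u$. If that neighbor is in the memory of $u$, Lemma \ref{lm:path} copies its color to another neighbor, which replaces it. Lemma \ref{lm:path} then gives $v$ the chosen color. By \eqref{eq:word}, whenever $u$ is loaded, this happens within one unit of time with conditional probability bounded below. The conditional Borel--Cantelli lemma proves the first property of local coexistence.

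Let $\pi$ be a subsequential limit of the time averages of the law of the process. It is stationary by the Feller property. Apply Proposition \ref{prop:chain} to the part of the chain beginning at hub $i$. The event in that proposition depends on finitely many vertices. So with $\pi$-probability at least $1-C_0e^{-j}$, one of the hubs $i,\dots,i+j-1$ has all three colors in its set $L$. Let $j\to\infty$ for each $i$. Since the sets $L(u)$ are disjoint, $\pi$-almost surely each color occupies infinitely many vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GW}]
Take $q_k=\nu(k-1)$. By Lemma \ref{lm:links}, the links below a given edge form a supercritical branching process. With positive probability, the tree thus contains an infinite chain that avoids the root. Having no such chain is a property of all finite trees, and it passes from a tree to the subtrees of the children of the root. Given non-extinction, such a property has probability $0$ or $1$ \cite[Proposition 5.6]{LP16}. So almost every infinite tree contains an infinite chain, and Lemma \ref{lm:local} applies.
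\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lattice}]
Use a coordinate half-line as the path, with every lattice site on it a hub and $s=0$. In (a), let $L(u)=M(u)$ be the leaves at $u$, and take $\Delta_0=\Delta=\ell=1$. In (b), let $L(u)=M(u)$ be the $2k-2$ neighbors of $u$ off the coordinate line, and take $\Delta_0=\Delta=\ell=2$. When the degree of the hubs is large, these are chains as in Proposition \ref{prop:chain}. Lemma \ref{lm:local} completes the proof.
\end{proof}

\end{document}
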